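# Universal and faithful bundle representations of arbitrary semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bice proved that a structured semigroup $(S,N,Z)$ with $Z$ symmetric has universal representations on étale groupoids and on groupoid bundles. We remove all of these hypotheses: $S$ may be any semigroup, and $N,Z$ any subsets. For structured semigroups, we determine exactly when Bice's construction works and correct it when it does not. We also characterise faithful representability intrinsically. One first-order axiom suffices in Bice's setting, and four suffice for arbitrary countable triples. No first-order characterisation covers all structured semigroups of cardinality at most $\aleph_1$.

## 1. Introduction

### Definitions

We follow [1]. A *triple* $(S,N,Z)$ is a semigroup $S$ with two arbitrary subsets. We write $S^1$ for $S$ with a new identity adjoined. *Domination* is defined by
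$$c<_sp\iff csp=c=psc,\quad cs,sc\in N,\quad ps,sp\in Z.$$
We write $c<p$ if $c<_sp$ for some $s\in S$. This does not exclude $c=p$.

Étale groupoids may be non-Hausdorff or empty. Source and range are denoted by $\mathsf s,\mathsf r$. The open slices (bisections) of $G$ form an inverse semigroup $\mathcal B(G)$. An *étale representation* is a homomorphism $\theta:S\to\mathcal B(G)$ such that:

- the sets $\theta(a)$ cover $G$;
- $\theta(n)\subseteq G^0$ for $n\in N$;
- $\theta(p)\subseteq\bigcup_{c<p}\theta(c)$ for all $p$ (*local roundness*).

A *groupoid bundle* $\pi:F\to G$ is a continuous open functor, injective on units, from a topological groupoid to an étale groupoid. It is *étale* if it is a local homeomorphism. Its continuous sections over open slices form an inverse semigroup $\mathcal S(\pi)$, whose idempotents are the unit-valued sections. A *bundle representation* is a homomorphism $\theta:S\to\mathcal S(\pi)$ for which $a\mapsto\operatorname{dom}\theta(a)$ is an étale representation. It is *faithful* if it is injective.

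A *Zakrzewski morphism* is a relation $\phi\subseteq G\times H$ between étale groupoids with three properties.

- *Functorial:* $g\,\phi\,h$ implies $g^{-1}\phi\,h^{-1}$. If also $g'\phi\,h'$ and $hh'$ is defined, then $gg'$ is defined and $gg'\,\phi\,hh'$.
- *Star-bijective:* if $\mathsf s(g)\,\phi\,y\in H^0$, then exactly one $h$ with source $y$ satisfies $g\,\phi\,h$.
- *Continuous:* $\phi^{-1}[O]\subseteq H$ is open for every open $O\subseteq G$.

The first two properties imply that preimages preserve products and inverses of subsets [1, Proposition 3.5].

An étale representation $\mu$ on $G$ is *Zakrzewski-universal* if every étale representation, on any $H$, has the form $a\mapsto\phi^{-1}[\mu(a)]$ for a unique such $\phi$.

A bundle representation $\mu$ on $\pi:F\to G$ is *Zakrzewski-universal* if every bundle representation $\theta$, on any $\pi':F'\to H$, is induced by a unique pair $(\phi,\tau)$. Here $\phi$ is a Zakrzewski morphism and $\tau:\{(f,h):\pi(f)\,\phi\,h\}\to F'$ is a continuous functor over $H$. "Induced" means that
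$$\operatorname{dom}\theta(a)=\phi^{-1}[\operatorname{dom}\mu(a)],\qquad \theta(a)(h)=\tau(\mu(a)(g),h)\quad\text{for }\operatorname{dom}\mu(a)\ni g\,\phi\,h.$$
In both cases, *universal* means the same with $\phi$ restricted to functions from $H$ to $G$.

### Previous results

A triple is a *structured semigroup* if $N,Z$ are subsemigroups, $Z$ lies in the centre of $N$, and, whenever $ab,ba\in Z$,
$$aZb\subseteq Z\qquad\text{and}\qquad abn=n\in N\ \Rightarrow\ bna\in N.$$
The first of these conditions is called *binormality*. The set $Z$ is *symmetric* if $ab\in Z$ implies $baba\in Z$.

For $A\subseteq S$ put
$$A^<=\{p:c<p\text{ for some }c\in A\},\qquad A^*=\{s:c<_sp\text{ for some }c\in A,\ p\in S\}.$$
A *coset* is a nonempty set $C$ with $CC^*C\subseteq C=C^<$. A set is *directed* if any two of its elements dominate a common element of it.

For a structured semigroup, Bice constructs an étale groupoid $\mathcal C$ of cosets, a subgroupoid $\mathcal D$ of directed cosets, and an étale bundle over $\mathcal C$. Each $a\in S$ gives a section $\tilde a$ over $\mathcal C_a=\{C:a\in C\}$. We refer to
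$$a\mapsto\mathcal C_a,\qquad a\mapsto\tilde a,\qquad a\mapsto\mathcal C_a\cap\mathcal D,\qquad a\mapsto\tilde a|_{\mathcal D}$$
as *Bice's four maps*.

**Theorem** (Bice [1, Theorems 7.11, 10.2, 11.15, 11.18]). *If $(S,N,Z)$ is structured and $Z$ is symmetric, the first two maps are universal representations and the last two are Zakrzewski-universal.*

Under the same hypotheses, a faithful bundle representation exists exactly when the cosets separate the sections $\tilde a$ [1, Corollary 10.3]. This criterion quantifies over subsets of $S$.

For inverse semigroups, universality with respect to Zakrzewski morphisms goes back to Buss, Exel and Meyer [7]. The later representation theorems [2–6] assume additional structure, such as expectations, Boolean operations or an ambient algebra. To my knowledge, the hypotheses of the theorem above have not been weakened.

### New results

Call a nonempty set $C\subseteq S$ *prime* if the following hold.

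- **(P1)** For $a,b,c,d\in S^1$ with $ad\ne1$: if $ab,cb,cd\in C$, then $ad\in C$.
- **(P2)** For $x,y\in S^1$ and $n\in N$: if $xny\in C$, then $xn^2y\in C$.
- **(P3)** For $x,y\in S^1$ and $p\in S$: if $xpy\in C$, then $xcy\in C$ for some $c<p$.

**Theorem A.** *Let $(S,N,Z)$ be any triple.*

1. *The prime sets form an étale groupoid $\mathcal P$ with subbasis $\mathcal P_a=\{C\in\mathcal P:a\in C\}$, and $a\mapsto\mathcal P_a$ is a universal étale representation.*
2. *There is a Zakrzewski-universal étale representation.*
3. *There are a universal and a Zakrzewski-universal bundle representation, both on étale bundles.*

Call a structured semigroup *weakly symmetric* if, for every infinite chain $ab>c_0>c_1>\cdots$ (repetitions allowed), there are $k$ and $s$ with $c_k<_sab$ and $bsa\in Z$.

**Theorem B.** *Let $(S,N,Z)$ be a structured semigroup.*

1. *The prime sets are exactly the cosets $C$ such that, for all $a,b\in S$,*
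$$ab\in C\ \Longrightarrow\ \exists c\in C\ \exists s\in S\ \ (c<_sab\text{ and }bsa\in Z).\tag{$\dagger$}$$
*When restricted to prime cosets, Bice's four maps always have their respective universal properties.*
2. *The following are equivalent, and hold if $Z$ is symmetric:*
   - *(i) $(S,N,Z)$ is weakly symmetric;*
   - *(ii) every coset is prime;*
   - *(iii) all four unrestricted maps have their universal properties;*
   - *(iv) at least one of them is a homomorphism.*

Now consider the following first-order axioms. Variables range over $S$, except that $n\in N$ and that $a,b\in S^1$ in (F3) and (F4).

- **(F1)** If $a\ne b$, there are $c,s$ with $asc\ne bsc$ and either $c<_sa$ or $c<_sb$.
- **(F2)** If $apy\ne bpy$, then $acy\ne bcy$ for some $c<p$.
- **(F3)** If $ay=by$, then $any=bny$.
- **(F4)** If $an^2y=bn^2y$, then $any=bny$.

**Theorem C.**

1. *Every triple with a faithful bundle representation satisfies (F1)–(F4).*
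2. *Every countable triple satisfying (F1)–(F4) has a faithful bundle representation.*
3. *A weakly symmetric structured semigroup, of any cardinality, has a faithful bundle representation if and only if it satisfies (F1).*

By contrast, semigroups of partial bijections with designated partial identities, where no roundness is imposed, are not finitely axiomatisable [9].

**Theorem D.**

1. *Some structured semigroup of cardinality $\aleph_1$ satisfies (F1)–(F4) and has no faithful bundle representation. Faithful representability of structured semigroups is not a first-order property.*
2. *Some countable structured semigroup has a faithful bundle representation although none of Bice's four maps is a homomorphism.*
3. *Weak symmetry is strictly weaker than symmetry.*

Several of our tools are classical. Condition (P1) is a form of Dubreil's notion of a strong subset, and the action in Proposition 2.2 comes from Schein's theory of transitive representations (see [8, Chapters 10–11]). Section 3 adapts the germ construction of [7]. Section 5 uses the preorder underlying the generalised Green's relation $\mathcal R^*$, together with a Rasiowa–Sikorski type construction.

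## 2. The universal étale representation

Until Section 4, the triple is arbitrary. The first lemma is essentially [1, Proposition 4.2]. It also applies to étale representations, viewed on the identity bundle $G\to G$.

**Lemma 2.1.** *If $\theta$ is a bundle representation, $c<_sp$ and $g\in\operatorname{dom}\theta(c)$, then $g\in\operatorname{dom}\theta(p)$ and $g^{-1}\in\operatorname{dom}\theta(s)$.*

*Proof.* Factor $g=g_1g_2g_3$ according to $c=csp$. Since $g$ and $g_1$ lie in one slice and have the same range, $g_1=g$. Since $cs\in N$, we have $g_2=g^{-1}$. Hence $g_3=g$. ∎

Given an étale representation $\theta$ on $G$, the *type* of $g\in G$ is the nonempty set $\operatorname{tp}(g)=\{a:g\in\theta(a)\}$.

**Proposition 2.2.** *A subset of $S$ is prime if and only if it is the type of an arrow in some étale representation.*

*Proof.* Let $C=\operatorname{tp}(g)$, and put $\theta(1)=G^0$. Under the hypotheses of (P1), we can write $g=g_ag_b=g_cg_b'=g_c'g_d$, with each factor in the indicated slice. Comparing sources gives $g_b=g_b'$, so $g_a=g_c$. Comparing ranges gives $g_c=g_c'$. Thus $g=g_ag_d\in\theta(ad)$. Condition (P2) holds because $\theta(n)=\theta(n^2)$, and (P3) holds by local roundness.

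Conversely, let $C$ be prime. For $b\in S^1$ put $[b]=\{x\in S:xb\in C\}$, and let $\Omega$ be the family of nonempty sets of this form. By (P1), members of $\Omega$ that intersect are equal. For $p\in S$, define
$$p[b]=[pb]=\{x:xp\in[b]\}$$
whenever this set is nonempty. This is an action of $S$ by partial maps. The maps are injective, since $x\in[pb]=[pd]$ gives $xp\in[b]\cap[d]$. Their graphs therefore define a homomorphism $\theta:S\to\mathcal B(\Omega\times\Omega)$ into the slices of the discrete pair groupoid.

If $n\in N$ and $x\in[nb]$, then $xn\in[b]\cap[nb]$ by (P2). So $n$ acts as a partial identity. If $x\in[pb]$, then (P3) gives $c<p$ with $x\in[cb]$, so $c[b]=p[b]$. This is local roundness.

By (P3), choose $e,c\in C$ with $e<_sc$. Put $u=es$, so that $uc=e\in C$. Two applications of (P1) show that $p\in C\iff up\in C$ for $p\in S$. As $u\in[c]$, we get
$$C=\{p\in S:[p]=[c]\}.$$
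Also $[sc]=[1]$, since both contain $e$. If $[b],[d]\in\Omega$ and $x\in[b]$, then $x[b]=[c]$, so $dsx[b]=[d]$. Hence $\theta$ covers $\Omega\times\Omega$. The arrow from $[1]$ to $[c]$ has type $C$. ∎

**Proof of Theorem A(1).** In any étale representation, if $g\in\theta(a)$ and $gh$ is defined, the slice property gives $h\in\theta(b)\iff gh\in\theta(ab)$. The dual statement also holds. So for any $a\in\operatorname{tp}(g)$ and $a'\in\operatorname{tp}(g^{-1})$,
$$\begin{aligned}
\operatorname{tp}(\mathsf s g)&=\{b:ab\in\operatorname{tp}(g)\},&\operatorname{tp}(\mathsf r g)&=\{b:ba\in\operatorname{tp}(g)\},\\
\operatorname{tp}(g^{-1})&=\{b:ab\in\operatorname{tp}(\mathsf r g)\},&\operatorname{tp}(gh)&=\{b:a'b\in\operatorname{tp}(h)\}.
\end{aligned}\tag{2.1}$$
Thus the types of sources, ranges, inverses and products depend only on the types of the arrows involved, and not on the representation.

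We also have a *lifting property*. Suppose $x\in G^0$, and $g'$ is an arrow in another representation with $\operatorname{tp}(\mathsf sg')=\operatorname{tp}(x)$. Then exactly one $g\in G$ has source $x$ and type $\operatorname{tp}(g')$. To see this, take $a\in\operatorname{tp}(g')$ and $a'\in\operatorname{tp}(g'^{-1})$. Then $x\in\theta(a'a)$, so $x=g^{-1}g$ with $g\in\theta(a)$ and $g^{-1}\in\theta(a')$. The last formula of (2.1) gives $\operatorname{tp}(g)=\operatorname{tp}(g')$. Uniqueness holds because $\theta(a)$ is a slice.

By Proposition 2.2, $\mathcal P$ is the set of all types. Define source, range and inverse on it by (2.1). By lifting, every finite string of types with matching sources and ranges comes from a composable string in a single representation. Hence $\operatorname{tp}(g)\cdot\operatorname{tp}(h)=\operatorname{tp}(gh)$ makes $\mathcal P$ a groupoid, and every type map is a star-bijective functor.

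Two types with the same source, or the same range, lift to arrows with that property. So each $\mathcal P_a$ is a slice. Lifting also gives $\mathcal P_a\mathcal P_b=\mathcal P_{ab}$. The three remaining conditions for an étale representation pass directly from arrows to their types.

Let $\Sigma$ be the inverse semigroup of slices generated by the $\mathcal P_a$, and give $\mathcal P$ the topology generated by $\Sigma$. Inversion is continuous. If $gh\in U\in\Sigma$, choose $V\in\Sigma$ containing $h$. Then $g\in UV^{-1}$ and $(UV^{-1})V\subseteq U$, so multiplication is continuous. The source map is open because
$$\mathsf s[U_1\cap\dots\cap U_k]=\bigcap_{i=1}^kU_1^{-1}U_i .$$
So $\mathcal P$ is étale. Lemma 2.1 gives $\mathcal P_c^{-1}=\mathcal P_{scs}$ for $c<_sp$, whence $\mathcal P_p^{-1}=\bigcup_{c<_sp}\mathcal P_{scs}$. Thus every member of $\Sigma$ is a union of sets $\mathcal P_a$, and these sets form a subbasis.

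Finally, for any étale representation $\theta$ on $G$, a function $\phi:G\to\mathcal P$ satisfies $\phi^{-1}[\mathcal P_a]=\theta(a)$ for all $a$ exactly when $\phi=\operatorname{tp}$. This identity also shows that $\operatorname{tp}$ is continuous. ∎

## 3. The other three universal representations

Let $T$ be the inverse semigroup presented by the generators $S$ and the multiplication table of $S$. Let $T_N$ be its quotient by the relations $n^2=n$ for $n\in N$. A homomorphism from $S$ to an inverse semigroup extends uniquely to $T$, and an étale representation extends uniquely to $T_N$. We use the same symbols for these extensions, and for elements of $S$ and their images.

Suppose an inverse semigroup $W$ acts on a space $X$ by partial homeomorphisms whose open domains cover $X$. Its *germ groupoid* $W\ltimes X$ consists of classes $[t,x]$ with $x\in\operatorname{dom}t$. Here $[t,x]=[u,x]$ if $te=ue$ for some idempotent $e$ defined at $x$. The product is $[t,ux][u,x]=[tu,x]$. This is an étale groupoid with unit space $X$ and basic open slices $[t,O]$, for open $O\subseteq\operatorname{dom}t$.

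**Lemma 3.1.** *Let $W$ be $T$ or $T_N$. If $\operatorname{dom}p\subseteq\bigcup_{c<p}\operatorname{dom}c$ for all $p\in S$, then every germ is the germ of an element of $S$.*

*Proof.* It suffices to treat inverses of germs $[p,x]$ with $p\in S$. Choose $c<_sp$ defined at $x$. Then $[c,x]=[c,spx][sp,x]$. The two germs of $c$ have the same range, so they are equal. Hence $[sp,x]$ is a unit, and $[p,x]^{-1}=[s,px]$. ∎

**Proof of Theorem A(2).** For an étale representation $\theta$ on $G$ and $x\in G^0$, put
$$\sigma(x)=\{e\in T_N:e^2=e,\ x\in\theta(e)\}.$$
Let $X$ be the set of all sets arising in this way, with basic open sets $X_e=\{\xi:e\in\xi\}$. Each map $\sigma$ is continuous. For $t\in T_N$ and $\xi\in X_{t^{-1}t}$, put $t\xi=\{e=e^2:t^{-1}et\in\xi\}$. Then
$$t\,\sigma(\mathsf sg)=\sigma(\mathsf rg)\qquad(g\in\theta(t)).\tag{3.1}$$
Hence $T_N$ acts on $X$. It acts by partial homeomorphisms, since the preimage of $X_e$ under $t$ is $X_{t^{-1}et}$.

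Put $K=T_N\ltimes X$ and $\kappa(t)=[t,X_{t^{-1}t}]$. Then $\kappa$ is a homomorphism, and $\kappa(n)\subseteq K^0$ for $n\in N$. Given $[p,\sigma(x)]$ with $p\in S$, take $g\in\theta(p)$ with source $x$, and $c<_sp$ with $g\in\theta(c)$. Since $c=p(sc)$ and $sc$ is idempotent in $T_N$, we have $[p,\sigma(x)]=[c,\sigma(x)]$. So $\kappa|_S$ is locally round, and it covers $K$ by Lemma 3.1.

Given $\theta$ on $G$, define $\psi\subseteq K\times G$ by
$$[t,\xi]\ \psi\ g\iff g\in\theta(t)\ \text{ and }\ \sigma(\mathsf sg)=\xi.$$
This is independent of the representative: if $te=ue$ and $\mathsf sg\in\theta(e)$, then $g\in\theta(t)\iff g\in\theta(u)$. The relation is functorial by (3.1). It is star-bijective because $\sigma(x)\in\operatorname{dom}t$ means that exactly one arrow of $\theta(t)$ has source $x$. The preimage of $[t,O]$ is $\theta(t)\cap(\sigma\circ\mathsf s)^{-1}[O]$. So $\psi$ is continuous and $\psi^{-1}[\kappa(t)]=\theta(t)$.

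Let $\psi'$ be another Zakrzewski morphism inducing $\theta$. Preimages preserve products and inverses, so $\psi'^{-1}[\kappa(t)]=\theta(t)$ for all $t\in T_N$. By functoriality, a unit $x$ of $G$ is related to at most one unit $\xi$ of $K$. For that unit, $\xi\in\kappa(e)\iff x\in\theta(e)$ for all idempotents $e$, so $\xi=\sigma(x)$. It follows that $\psi'\subseteq\psi$.

Conversely, if $g\in\theta(t)$, then some element of $\kappa(t)$ is $\psi'$-related to $g$. Its source is $\sigma(\mathsf sg)$, so it is $[t,\sigma(\mathsf sg)]$. Hence $\psi'=\psi$. ∎

Now let $\mu$ be any étale representation, on a groupoid $G$. It induces an action of $T$ on $G^0$. Define $\rho:T\ltimes G^0\to G$ by sending $[t,x]$ to the arrow of $\mu(t)$ with source $x$. This functor is bijective on units and maps $[t,O]$ homeomorphically onto the open set $\mu(t)O$. So $\rho$ is an étale bundle. The formula
$$\hat\mu(t)(g)=[t,\mathsf sg]\qquad(g\in\mu(t))$$
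defines a homomorphism $T\to\mathcal S(\rho)$, which gives a bundle representation of $S$.

**Proposition 3.2.** *Let $\theta$ be a bundle representation on $F\to H$. Let $\phi\subseteq G\times H$ be a Zakrzewski morphism with $\phi^{-1}[\mu(a)]=\operatorname{dom}\theta(a)$ for all $a\in S$. Then there is exactly one $\tau$ such that $(\phi,\tau)$ induces $\theta$ from $\hat\mu$.*

*Proof.* The equality of domains extends to all $t\in T$. For $\rho[t,x]\ \phi\ h$, we may therefore put
$$\tau([t,x],h)=\theta(t)(h).\tag{3.2}$$
To see that this is well defined, suppose $te=ue$ with $e$ idempotent and $x\in\mu(e)$. As $x\,\phi\,\mathsf s(h)$, the unit-valued section $\theta(e)$ is defined at $\mathsf s(h)$. Hence $\theta(t)(h)=\theta(te)(h)=\theta(u)(h)$.

Since $\theta$ is a homomorphism, $\tau$ is a functor over $H$. It is continuous because, on the open set where the first coordinate is a germ of $t$, it is $\theta(t)$ applied to the second coordinate. Clearly $(\phi,\tau)$ induces $\theta$.

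Any pair $(\phi,\tau')$ induces a homomorphism of section semigroups [1, Theorem 3.10]. If this sends $\hat\mu(a)$ to $\theta(a)$ for all $a\in S$, it sends $\hat\mu(t)$ to $\theta(t)$ for all $t\in T$. This forces (3.2). ∎

Thus $\hat\mu$ is universal, or Zakrzewski-universal, whenever $\mu$ is. **This proves Theorem A(3).**

## 4. Structured semigroups

In this section $(S,N,Z)$ is structured. For $A\subseteq S$ put
$$A^Z=\{z\in Z:az=a\text{ for some }a\in A\},\qquad {}^Z\!A=\{z\in Z:za=a\text{ for some }a\in A\}.$$
An *ideal* of a groupoid is a subset closed under multiplication by arbitrary composable arrows. An ideal of an étale groupoid is étale in the subspace topology.

We use the following results of [1], none of which requires symmetry.

**(S1)** [Propositions 4.4, 4.5, 4.7, 4.8] Suppose $ps,sp\in Z$. Then $c<_sp$ if $csp=c$ and $cs\in N$, and also if $psc=c$ and $sc\in N$. Domination is transitive. If $c<_sp$, $d<_tq$ and $n\in N$, then $cd<_{ts}pq$ and $cn<_sp$.

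**(S2)** [Propositions 6.3, 6.7, 7.3; Theorems 7.1, 7.4] The cosets form an étale groupoid with inverse $C^*$ and product $A\cdot B=(AB)^<\supseteq AB$. The $\mathcal C_a$ are slices and form a subbasis. If $uv,vu\in Z$ and $cuv=c\in C$, then $(Cu)^<$ is a coset containing $Cu$, with range $\mathsf r(C)$.

**(S3)** [Proposition 8.3] For a coset $C$, the set $C^Z$ is a subsemigroup. If $C\ni c<_sp$, then $s({}^ZC)p\subseteq C^Z$. If $A\cdot B$ is defined, then $A^Z={}^Z\!B$.

**(S4)** [Proposition 8.4; Theorem 9.2; first paragraph of the proof of Theorem 10.2] The fibre of Bice's étale bundle over $C$ consists of classes $\langle a,C\rangle$ with $a\in C$. We have $\langle a,C\rangle=\langle b,C\rangle$ exactly when $at=bt$ for some $t\in C^*$. The product is $\langle a,A\rangle\langle b,B\rangle=\langle ab,A\cdot B\rangle$. The sections $\tilde a(C)=\langle a,C\rangle$ are continuous.

**(S5)** [Propositions 5.3, 11.3, 11.4, 11.6] If $E$ is directed, so is $E^*$, and $E\subseteq E^{**}$. A nonempty directed set with $E=E^{**}$ is a coset. The set $\mathcal D$ is an ideal of $\mathcal C$.

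**(S6)** [Propositions 11.11, 11.12; Theorem 11.14] Write $D\lhd C$ if $D$ is a maximal directed subset of the coset $C$. These sets $D$ are cosets and partition $C$. They form the only family of directed cosets with union $C$ and a common source. The relation $\lhd$ is a Zakrzewski morphism, and $\lhd^{-1}[\mathcal C_a\cap\mathcal D]=\mathcal C_a$.

**Lemma 4.1.** *A coset $C$ lies in $\mathcal C_a\cdot\mathcal C_b$ if and only if there are $c\in C$ and $s\in S$ with $c<_sab$ and $bsa\in Z$.*

*Proof.* Suppose $C=A\cdot B$ with $a\in A$ and $b\in B$. Choose $A\ni d<_{a'}a$ and $B\ni e<_{b'}b$. Then $C\ni de<_{b'a'}ab$ and $bb'a'a\in Z$.

Conversely, given $c$ and $s$, all of $abs$, $bsa$ and $sab$ lie in $Z$. By (S1),
$$csa<_{bs}a\qquad\text{and}\qquad bsc<_{sa}b.$$
By (S2), $A=(Csa)^<$ is a coset with range $\mathsf r(C)$ containing $csa$. So $a\in A$ and $bs\in A^*$. Then $B=A^*\cdot C$ contains $bsc$, and hence $b$. Finally, $C=A\cdot B$. ∎

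**Lemma 4.2.** *Let $A$ be a coset, $y\in{}^Z\!A$ and $z\in A^Z$. If $ya,az\in A$, then $a\in A$.*

*Proof.* Choose $c,d\in A$ with $c<_sya$ and $d<_taz$. Put $r=ztyazsy$. Binormality and (S3) give
$$ar=(azt)\,(ya\cdot z\cdot s)\,y\in Z,\qquad ra=z\,(t\cdot y\cdot az)\,(sya)\in A^Z.$$
Choose $f\in A$ with $fra=f$. As $A=A^<$, there is $f'\in A^*$ with $f'f\in Z$. Put $n=zf'f\in Z$ and $e=an$. Then $e=(az)f'f\in AA^*A\subseteq A$. Also $re=(ra)n=n(ra)=n$, so $are=e$. By (S1), $e<_ra$, and therefore $a\in A$. ∎

**Lemma 4.3.** *The set $I$ of cosets satisfying $(\dagger)$ is an ideal of $\mathcal C$.*

*Proof.* By Lemma 4.1, $C\in I$ means that $ab\in C$ always implies $C\in\mathcal C_a\cdot\mathcal C_b$. This condition is left-right symmetric. So it suffices to show that $C\in I$ and $\mathsf s(D)=\mathsf s(C)$ imply $D\in I$.

Let $ab\in D$. Put $E=C\cdot D^*$ and pick $t\in E$. Then $tab\in C$, so $C=A'\cdot B$ with $ta\in A'$ and $b\in B$. Put
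$$A=D\cdot B^*=E^*\cdot A'.$$
Choose $E\ni t_0<_{t'}t$ and $B\ni b_0<_{b'}b$. By (S3),
$$t't\in E^Z={}^Z\!A\qquad\text{and}\qquad bb'\in{}^Z\!B=A^Z.$$
Both $t'(ta)$ and $(ab)b'$ belong to $A$, so $a\in A$ by Lemma 4.2. Thus $D=A\cdot B\in\mathcal C_a\cdot\mathcal C_b$. ∎

**Proof of Theorem B(1).** Let $C=\operatorname{tp}(g)$. Local roundness and Lemma 2.1 give $C=C^<$ and $C^*\subseteq\operatorname{tp}(g^{-1})$, so $C$ is a coset. If $ab\in C$, factor $g=g_1g_2$ accordingly. Choose $\operatorname{tp}(g_1)\ni d<_{a'}a$ and $\operatorname{tp}(g_2)\ni e<_{b'}b$. Then $c=de$ and $s=b'a'$ witness $(\dagger)$. So $\mathcal P\subseteq I$.

By Lemmas 4.1 and 4.3, $a\mapsto\mathcal C_a\cap I$ is a homomorphism. It is an étale representation, because cosets satisfy $C=C^<$ and cosets meeting $N$ are units [1, Proposition 7.2]. Each $C\in I$ is its own type, so $I=\mathcal P$. The two groupoid structures agree because the type map is a functor, and the two topologies have the same subbasis. Theorem A(1) now gives the first universal property.

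Next, suppose $D\lhd C\in\mathcal P$ and $ab\in D$. Take $c,s$ as in $(\dagger)$ for $C$. The block of the partition in (S6) containing $c$ also contains $ab$, so it is $D$. Thus $D$ is prime.

Given an étale representation $\theta$, the Zakrzewski morphism $\lhd\circ\operatorname{tp}$ therefore takes values in the ideal $\mathcal P\cap\mathcal D$. It induces $\theta$ by (S6). For any other such morphism, the directed cosets related to $g$ have union $\operatorname{tp}(g)$ and, by functoriality, a common source. By (S6), they are exactly the $D\lhd\operatorname{tp}(g)$. This proves Zakrzewski-universality on $\mathcal P\cap\mathcal D$.

Finally, let $J$ be $\mathcal P$ or $\mathcal P\cap\mathcal D$, and put $\mu(a)=\mathcal C_a\cap J$. By (S4), $a\mapsto\tilde a|_J$ is a bundle representation. Apply Proposition 3.2 with $\phi$ the identity. It gives a continuous functor over $J$ from $T\ltimes J^0$ onto Bice's restricted bundle, with
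$$[a,\mathsf s(C)]\mapsto\langle a,C\rangle\qquad(a\in C).$$
By Lemma 3.1, every germ has this form. If $a,b\in C$ and $at=bt$ with $t\in C^*$, then cancelling $[t,\mathsf r(C)]$ gives $[a,\mathsf s(C)]=[b,\mathsf s(C)]$. So the functor is bijective. It is a homeomorphism because both bundle maps are local homeomorphisms. Hence $a\mapsto\tilde a|_J$ is isomorphic to $\hat\mu$, which has the required universal property. ∎

**Lemma 4.4.** *Every infinite chain $E=\{c_0>c_1>\cdots\}$ lies in a directed coset $D$ with $D^Z=E^Z$.*

*Proof.* Put $E_0=E$ and $E_{j+1}=E_j^{**}$. By (S5), this is an increasing sequence of directed sets. Its union $D$ is directed and satisfies $D^{**}=D$, so it is a coset.

If $c<_sp$ and $sz=s$ with $z\in Z$, then $zc=z(cs)p=(cs)zp=c$. Hence $(A^*)^Z\subseteq{}^Z\!A$ for every $A\subseteq S$. Dually, ${}^Z(A^*)\subseteq A^Z$. Thus $E_{j+1}^Z\subseteq E_j^Z$ for all $j$, which gives $D^Z=E^Z$. ∎

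**Proof of Theorem B(2).** Assume (i). If $ab$ lies in a coset $C$, then $C=C^<$ gives an infinite chain in $C$ below $ab$. So $(\dagger)$ holds, proving (ii). Part (1) gives (ii)$\Rightarrow$(iii), and (iii)$\Rightarrow$(iv) is trivial.

Assume (iv). Passing to domains if necessary, Lemma 4.1 shows that every directed coset satisfies $(\dagger)$. Given $ab>c_0>c_1>\cdots$, take $D$ from Lemma 4.4. Then $ab\in D$, so there are $c\in D$ and $s$ with $c<_sab$ and $bsa\in Z$. As $sab\in D^Z$, we have $c_ksab=c_k$ for some $k$. Choosing $t$ with $c_k<_tab$ gives $c_ks=(c_kt)(abs)\in N$. Hence $c_k<_sab$ by (S1), proving (i).

Finally, suppose $Z$ is symmetric and $c<_sab$. Then $s'=sabs$ satisfies $c<_{s'}ab$ and $bs'a=(bsa)^2\in Z$. So (i) holds. ∎

## 5. Faithful representations

### Proof of Theorem C(1)

Let $\theta$ be faithful on $F\to G$. For $x\in G^0$ and $a\in S$, let $a(x)$ be the value of $\theta(a)$ at the arrow of its domain with source $x$. Put $a(x)=\bot$ if there is no such arrow. Let $1(x)$ be the unit of $F$ over $x$.

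For $y\in S$ put $R(y)=\mathsf r[\operatorname{dom}\theta(y)]$. Faithfulness and cancellation in $F$ give, for $a,b\in S^1$,
$$ay=by\iff a(x)=b(x)\text{ for all }x\in R(y).$$
So (F2) follows from $R(py)\subseteq\bigcup_{c<p}R(cy)$. Both (F3) and (F4) follow from $R(n^2y)=R(ny)\subseteq R(y)$.

If $a\ne b$ in $S$, then $a(x)\ne b(x)$ for some $x$, say with $a(x)\ne\bot$. Take $g\in\operatorname{dom}\theta(a)$ with source $x$, and $c<_sa$ with $g\in\operatorname{dom}\theta(c)$. By Lemma 2.1, $x\in R(sc)$. Hence $asc\ne bsc$, proving (F1). ∎

### Proof of Theorem C(2)

Assume that $S$ is countable and (F1)–(F4) hold. Disjoint unions of bundle representations are bundle representations. So it suffices to separate one fixed pair $a\ne b$.

Define a preorder on $S$ by
$$u\preceq v\iff\forall x,x'\in S^1\ (xv=x'v\Rightarrow xu=x'u).$$
It is preserved by left multiplication, and $uy\preceq u$ always holds. If $u\preceq v$ and $xv=v$, then $xu=u$. Axioms (F3) and (F4) say that
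$$nv\preceq v\qquad\text{and}\qquad nv\preceq n^2v\qquad(n\in N,\ v\in S).\tag{5.1}$$
Call $w\in S$ *good* if $aw\ne bw$.

**Step 1.** *Let $w$ be good and $xpyw=w$, where $p\in S$ and $x,y\in S^1$. Then there are a good $w'\preceq w$, an element $c<p$ and $t\in S$ with $tcyw'=yw'$.*

We have $(ax)p(yw)\ne(bx)p(yw)$. Applying (F2) twice gives $d<_tc<_sp$ such that $w'=xdyw$ is good. Note that
$$d=(dt)(cs)p=p(sc)(td),$$
where all four bracketed factors lie in $N$. The first expression and (5.1) give $w'\preceq xpyw=w$.

Put $u=(sc)(td)yw$. Then $u\preceq yw$ and $(yxp)yw=yw$, so $yxpu=u$. The second expression for $d$ gives $yw'=yxpu=u$. Finally, $u\preceq(td)yw\preceq td$ and $(tc)(td)=td$. Hence $tcu=u$, as required.

**Step 2: an action of $S$.** By (F1), after exchanging $a$ and $b$ if necessary, there is $c_0<_{s_0}a$ such that $w_0=s_0c_0$ is good. Note that $s_0aw_0=w_0$.

Enumerate $S^1\times S\times S^1$ so that each triple occurs infinitely often. At stage $k$, consider the $k$th triple $(x,p,y)$. If $xpyw_k=w_k$, obtain $w_{k+1}$ from Step 1. Otherwise put $w_{k+1}=w_k$. This gives good elements $w_0\succeq w_1\succeq\cdots$.

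For $u,v\in S^1$, write $u\equiv v$ if $uw_k=vw_k$ for some $k$, and hence for all larger $k$. This is a left congruence, so $S^1$ acts on $M=S^1/{\equiv}$. Let
$$\Omega=\{\omega\in M:S^1\omega=M\}=\{[y]:xy\equiv1\text{ for some }x\in S^1\}.$$
Note that $p\omega\in\Omega$ implies $\omega\in\Omega$. By construction,
$$s_0a\equiv1,\qquad[a]\in\Omega,\qquad[a]\ne[b].\tag{5.2}$$
Let $\Gamma$ be the group of bijections of $M$ commuting with $S$. It preserves $\Omega$. It acts freely on $\Omega$, because each point of $\Omega$ generates $M$.

**Step 3.** *For $\omega\in\Omega$, $p\in S$ and $n\in N$:*

- *(α) if $p\omega\in\Omega$, then $c\omega\in\Omega$ for some $c<p$;*
- *(β) if $n\omega\in\Omega$, then $n\omega\in\Gamma\omega$.*

Write $\omega=[y]$. For (α), choose $x$ with $xpy\equiv1$. Step 1 was applied to $(x,p,y)$ at some stage, so $tcy\equiv y$ for some $c<p$ and $t\in S$. Hence $c\omega\in\Omega$.

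For (β), choose $x$ with $xny\equiv1$. For large $k$, the element $v=yw_k$ satisfies $(yxn)v=v$. Since $nv\preceq v$, also $(yxn)nv=nv$. Thus (5.1) gives
$$v=yx\cdot nv\ \preceq\ yx\cdot n^2v=nv\ \preceq\ v.$$
Consequently $uy\equiv u'y\iff uny\equiv u'ny$ for all $u,u'\in S^1$. Since both $\omega$ and $n\omega$ generate $M$, the map $u\omega\mapsto un\omega$ is a well-defined element of $\Gamma$. It sends $\omega$ to $n\omega$.

**Step 4: partial bijections.** Let $p\in S$ act partially on $\Omega$, with domain $\{\omega:p\omega\in\Omega\}$. This respects products, because $pq\omega\in\Omega$ implies $q\omega\in\Omega$. The domains are $\Gamma$-invariant.

These partial maps are injective. Indeed, suppose $p\omega=p\omega'\in\Omega$. By (α), choose $c<_sp$ with $c\omega\in\Omega$. As $c=csp$, we have $c\omega=c\omega'$. Put $n=sc\in N$. Then $n\omega=n\omega'$, and this point lies in $\Omega$ because $pn\omega=c\omega$. By (β), $\omega'=\gamma\omega$ for some $\gamma\in\Gamma$. Then $\gamma$ fixes $p\omega$, so $\gamma$ is the identity and $\omega'=\omega$.

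**Step 5: the bundle.** Let $G$ be the pair groupoid on $\Omega/\Gamma$. Let $F=(\Omega\times\Omega)/\Gamma$, for the diagonal action. Since $\Gamma$ acts freely, $F$ is a groupoid under
$$\Gamma(\omega,\omega')\cdot\Gamma(\omega',\omega'')=\Gamma(\omega,\omega'').$$
With the discrete topologies, the natural map $\pi:F\to G$ is an étale bundle. Define
$$\theta(p)(\Gamma p\omega,\Gamma\omega)=\Gamma(p\omega,\omega)\qquad(p\omega\in\Omega).$$
By Step 4, $S$ acts by $\Gamma$-equivariant partial bijections. Hence each $\theta(p)$ is a well-defined section over a slice, and $\theta:S\to\mathcal S(\pi)$ is a homomorphism.

We check the three conditions on domains.

- If $x\omega=[1]$ and $\omega'=[y]\in\Omega$, then $ys_0ax\in S$ sends $\omega$ to $\omega'$. So the domains cover $G$.
- By (β), $\operatorname{dom}\theta(n)\subseteq G^0$ for $n\in N$.
- If $p\omega\in\Omega$, choose $c<_sp$ as in (α). Then $c\omega=(cs)p\omega\in\Gamma p\omega$ by (β). This gives local roundness.

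By (5.2), $\theta(a)$ takes the value $\Gamma([a],[1])$. By freeness, $\theta(b)$ could take this value only if $[b]=[a]$. So $\theta(a)\ne\theta(b)$. ∎

### Proof of Theorem C(3)

Necessity follows from part (1). Assume (F1). By Theorem B, $a\mapsto\tilde a$ is a bundle representation. Suppose for a contradiction that $a\ne b$ but $\tilde a=\tilde b$.

Put $m_0=1$. Given $am_k\ne bm_k$, apply (F1) to this pair. We obtain $c_k,s_k$ with
$$c_k<_{s_k}am_k\qquad\text{or}\qquad c_k<_{s_k}bm_k,$$
such that $m_{k+1}=m_ks_kc_k\in N$ satisfies $am_{k+1}\ne bm_{k+1}$.

One alternative, say the first, occurs for an infinite set $L$ of indices. Replacing $(a,b)$ by $(am_k,bm_k)$ with $k=\min L$ and reindexing, we may assume $0\in L$. Then $s_0am_1=m_1$, and so
$$s_0am_l=m_l\qquad(l\ge1).\tag{5.3}$$
For $k\in L$ we have $am_{k+1}=c_k<am_k$. By (S1), $am_l<am_k$ for all $l>k$. So $E=\{am_k:k\in L\}$ is a chain starting at $a$. Take $D$ from Lemma 4.4.

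Since $\tilde a(D)=\tilde b(D)$, we have $at=bt$ for some $t\in D^*$. Choose $D\ni d<_tp$ and put $z=tp$. Then $az=bz$ and $z\in D^Z=E^Z$. So $am_kz=am_k$ for some $k$. As $z$ is central in $N$, also $am_{k+1}z=am_{k+1}$. By (5.3), $zm_{k+1}=m_{k+1}$. Therefore
$$am_{k+1}=azm_{k+1}=bzm_{k+1}=bm_{k+1},$$
a contradiction. ∎

## 6. Proof of Theorem D

Let $A$ be an alphabet containing distinct letters $0$ and $1$. A *cylinder* is a set $uA^{\mathbb N}$, where $u$ is a finite, possibly empty, word. Finitely supported permutations of $A$ act letterwise on $A^{\mathbb N}$. Their restrictions to cylinders, together with the empty map, form an inverse monoid $S_A$ of cardinality $\max(|A|,\aleph_0)$.

Let $N$ be the set of idempotents. Let $Z$ consist of the empty map and the identities on cylinders $uA^{\mathbb N}$ for which $u$ contains $0$. The set $Z$ is closed under restriction within $S_A$, and $anb$ is a restriction of $ab$ for $n\in N$. So $(S_A,N,Z)$ is structured. Directly from the definition,
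$$c<p\iff c\text{ is a restriction of }p\text{ and }c^{-1}c,\ cc^{-1}\in Z,\tag{6.1}$$
and in that case $c<_{c^{-1}}p$.

**Every $S_A$ satisfies (F1)–(F4).** Axioms (F3) and (F4) hold because $ny$ is a restriction of $y$ and $n^2=n$. For the other two, we use two observations.

- Distinct elements of $S_A$ disagree at every point of some cylinder, either in value or in being defined.
- Every cylinder in $\operatorname{dom}p$ contains a cylinder $W$ with $p|_W<p$. To find it, append the letter $0$ and the letter sent to $0$ by the permutation underlying $p$.

For (F1), take a cylinder of disagreement contained in, say, $\operatorname{dom}a$. Choose $W$ inside it with $c=a|_W<a$, and put $s=c^{-1}$. For (F2), let $apy$ and $bpy$ disagree throughout the cylinder $V$, and take $c=p|_W<p$ with $W\subseteq yV$.

**Part (1).** Let $|A|=\aleph_1$. Let $\theta$ be a bundle representation, and put $\mu(a)=\operatorname{dom}\theta(a)$. Suppose $x\in\mu(\mathrm{id})\setminus\mu(\varnothing)$.

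The words $u$ with $x\in\mu(\mathrm{id}_{uA^{\mathbb N}})$ are pairwise comparable under the prefix order, since otherwise $x\in\mu(\varnothing)$. So they use only countably many letters. Choose an unused letter $\alpha\ne0$, and let $g$ be the transposition $(0\ \alpha)$.

Since $g^2=\mathrm{id}$, the unit $x$ is the source of an arrow in $\mu(g)$. Local roundness gives $c<g$ with $x\in\mu(c^{-1}c)$. Then $c\ne\varnothing$, say with domain $uA^{\mathbb N}$. By (6.1), the word $g(u)$ contains $0$. So $u$ contains $\alpha$, a contradiction.

Thus the unit-valued sections $\theta(\mathrm{id})$ and $\theta(\varnothing)$ have the same domain, and so they are equal. No bundle representation of $S_A$ is faithful.

However, a countable elementary substructure of $(S_A,N,Z)$ is structured and satisfies (F1)–(F4). By Theorem C(2), it has a faithful bundle representation. Hence faithful representability is not a first-order property.

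**Part (2).** Let $A=\{0,1\}$. By Theorem C(2), $S_A$ has a faithful bundle representation. Put $g=(0\ 1)$ and $e=\mathrm{id}_{0A^{\mathbb N}}$. Then $gg>e>e>\cdots$. If $e<_sgg$, then $s\in Z$ extends $e$, so $s=e$. But $geg=\mathrm{id}_{1A^{\mathbb N}}\notin Z$. So weak symmetry fails. By Theorem B(2), none of Bice's four maps is a homomorphism.

**Part (3).** Let $S$ consist of the nonnegative $\mathbb N\times\mathbb N$ matrices with at most one nonzero entry in each row and column, and only finitely many entries above each $\varepsilon>0$. Let $N$ be the set of diagonal matrices in $S$. Let $Z$ consist of those members of $N$ that have finite rank or a strictly decreasing diagonal.

If $ab\in N$, then $aNb\subseteq N$. If $ab,ba\in Z$, then either both have finite rank or both are strictly decreasing. In the second case, the permutation underlying $a$ rearranges one diagonal into the other, so $a$ and $b$ are diagonal. In either case $aZb\subseteq Z$. So the triple is structured.

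Let $h\in Z$ be strictly decreasing, and let $u$ be the matrix of a transposition. Then $a=hu$ and $b=uh$ satisfy $ab=h^2\in Z$, but $baba=uh^4u\notin Z$. So $Z$ is not symmetric.

Now take any $a,b,c,s\in S$ with $c<_sab$. Since $(abs)c=c$ and the diagonal of $abs$ tends to $0$, the matrix $c$ has finite rank. Let $e$ be the diagonal projection onto its nonzero rows. Then $abse=e$ and $c<_{se}ab$. Moreover, $b(se)a$ is an idempotent of $S$, hence a diagonal projection of finite rank, and so it lies in $Z$. Thus the triple is weakly symmetric. ∎
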